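# Rotating Einstein-Maxwell-Dilaton Black Holes beyond the Kaluza-Klein Coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Charged black holes with $N=[(D-1)/2]$ independent angular momenta are known exactly in Einstein-Maxwell-dilaton theory in $D\ge5$ dimensions for one value of the dilaton coupling, the Kaluza-Klein value. We prove that these black holes, with arbitrary non-extremal charge and almost all spins, extend to an open interval of couplings. We also prove that their closed form does not extend. For $D\ge6$ and any other coupling, pure Einstein-Maxwell theory included, no family of charged rotating black holes through the static solution can be written in terms of algebraic functions, exponentials and quadratures, in any coordinates adapted to the symmetries. For $D=5$ no such family is algebraic.

## 1 Introduction

In four dimensions the Kerr black hole can be charged in closed form. Its higher-dimensional counterpart, the Myers-Perry (MP) black hole [1], has resisted all such attempts in Einstein-Maxwell (EM) theory. Kunz, Maison, Navarro-Lérida and Viebahn [2] charged it in Einstein-Maxwell-dilaton (EMD) theory by a boost and a Kaluza-Klein (KK) reduction, which fixes the dilaton coupling to a value $h_{\rm KK}$. They posed the extension to other couplings $h$, including $h=0$, as a challenge.

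For general $h$ the solutions have since been found to first order in the rotation [3,4]. With equal spins in odd dimensions they have been expanded in the charge [5], where logarithms appear for $D=5$, and computed numerically [6]. Recent exact solutions either require additional topological couplings [7] or describe only the near-horizon region [8]. The known obstructions to a closed form concern ansätze of Kerr-Schild type [1,9].

Here we address both sides of the challenge. Theorem 1 gives solutions of the full field equations for $h\neq h_{\rm KK}$, with neither the charge nor the spins small and with no relation among the spins. Theorem 2 shows, without any metric ansatz beyond the symmetries, that $h_{\rm KK}$ is the only coupling admitting a closed form.

Section 2 recalls the known solutions, and section 3 proves Theorem 1. Section 4 derives the tensor deformation at second order in the rotation for every $h$, and section 5 uses it to prove Theorem 2.

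## 2 Kaluza-Klein and static black holes

With the conventions of [2], the action is

$$S=\int d^Dx\sqrt{-g}\left(R-\tfrac12(\partial\Phi)^2-\tfrac14e^{-2h\Phi}F^2\right),\qquad h\ge0 .\tag{1}$$

We put

$$n=D-3\ge2,\qquad \nu=\frac2n,\qquad h_{\rm KK}^2=\frac{n+2}{2(n+1)} .$$

All black holes below are stationary, $U(1)^N$-invariant and symmetric under $(t,\varphi_i)\to-(t,\varphi_i)$. Thus

$$ds^2=-\mathcal N^2dt^2+G_{ij}(d\varphi_i-\omega^idt)(d\varphi_j-\omega^jdt)+ds_\perp^2,\qquad A=Vdt+\psi_i\,d\varphi_i .\tag{2}$$

Here $ds_\perp^2$ is a metric on the orbit space, whose coordinates are $r$ and $D-2-N$ direction cosines $\mu_i$. The spatial metric is $\gamma=G_{ij}d\varphi_id\varphi_j+ds^2_\perp$. We use scale invariance to place the horizon at $r=1$.

The MP metric is

$$ds^2=-dt^2+\frac{\Pi\mathcal F}{\Delta}dr^2+\sum_i(r^2+a_i^2)(d\mu_i^2+\mu_i^2d\varphi_i^2)+r^2d\mu_0^2+\frac{mr^{2N-n}}{\Pi\mathcal F}\Big(dt-\sum_ia_i\mu_i^2d\varphi_i\Big)^2 ,$$

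where

$$\Pi=\prod_i(r^2+a_i^2),\qquad \mathcal F=1-\sum_i\frac{a_i^2\mu_i^2}{r^2+a_i^2},\qquad \Delta=\Pi-mr^{2N-n},\qquad m=\Pi(1).$$

The coordinate $\mu_0$ occurs only for even $D$, and $\sum\mu^2=1$. The non-extremal solutions, $\Delta'(1)>0$, fill the star-shaped domain

$$\mathcal U=\Big\{a\in\mathbb R^N:\ \sum_i\frac{2}{1+a_i^2}>2N-n\Big\}.$$

Let $\kappa_0$ and $\Omega_0^i$ denote their surface gravity and angular velocities.

The KK black holes [2] arise by reducing $\hat g_a=ds^2_{\rm MP}+dU^2$ along the spacelike Killing field

$$K=\cosh\alpha\,\partial_U+\sinh\alpha\,\partial_t .$$

Their surface gravity, angular velocities and horizon potential are

$$\kappa=\frac{\kappa_0}{\cosh\alpha},\qquad \Omega^i=\frac{\Omega^i_0}{\cosh\alpha},\qquad \Psi=\tanh\alpha .\tag{3}$$

The static black holes are known for every $h$ [10]. Put

$$x=r^n,\quad u=\sinh^2\alpha,\quad c=1+u,\quad z=x+u,\quad H=\frac zx,\quad f=1-\frac1x,$$

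$$p=\frac{2(n+1)}{n+2(n+1)h^2}.$$

They read

$$ds^2=-H^{-\frac{np}{n+1}}f\,dt^2+H^{\frac p{n+1}}\Big(\frac{dr^2}f+r^2d\Omega^2\Big),\qquad V=\frac{\sqrt{puc}}{z},\qquad \Phi=-hp\log H .\tag{4}$$

We write $\mathcal N_0$ for their lapse and $\mathcal R^2=r^2H^{p/(n+1)}$. The exponent $p$ lies in $(0,2+\nu]$. The KK coupling is $p=1$, and EM theory is $p=2+\nu$.

## 3 Black holes at nearby couplings

**Theorem 1.** *Let $D\ge5$. There is a closed set $\mathcal Z\subset\mathcal U$ of measure zero, with $0\notin\mathcal Z$, that has the following property. For every $a\in\mathcal U\setminus\mathcal Z$ and every $\alpha\in\mathbb R$, there is an open interval of couplings around $h_{\rm KK}$ on which (1) has an asymptotically flat black hole solution of the form (2) with horizon data (3). The solution is smooth up to and including its non-degenerate spherical horizon. It depends analytically on $h$, and at $h=h_{\rm KK}$ it is the KK black hole.*

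The idea is to treat the change of coupling as a source in $D+1$ dimensions. The linearized operator then does not depend on the charge. We use the DeTurck gauge as in [11] and the complexified metric of [12].

**The lifted equation.** Put $\phi=(h/h_{\rm KK})\Phi$ and $\lambda=h_{\rm KK}^2/h^2-1$. Then (1) is the KK Lagrangian plus $-\frac\lambda2(\partial\phi)^2$. Combine the fields into

$$\hat g=e^{\phi/((n+1)h_{\rm KK})}g+e^{-\phi/h_{\rm KK}}(dU'+A)^2,\qquad K=\partial_{U'} ,$$

so that $\phi=-h_{\rm KK}\log\hat g(K,K)$. The action becomes $\int\sqrt{-\hat g}\,(\hat R-\frac\lambda2|\partial\phi|^2)$. Varying it among $K$-invariant metrics gives

$$\hat G_{\mu\nu}=\lambda\,\mathcal T_{\mu\nu},\qquad \mathcal T_{\mu\nu}=\tfrac12\partial_\mu\phi\,\partial_\nu\phi-\tfrac14\hat g_{\mu\nu}|\partial\phi|^2-h_{\rm KK}\frac{\hat\Box\phi}{\hat g(K,K)}K_\mu K_\nu .\tag{5}$$

Since $K^\mu\nabla_\mu K_\nu=-\frac12\partial_\nu\hat g(K,K)$, the tensor $\mathcal T$ is divergence-free for every $K$-invariant metric. At $\lambda=0$ the same metric $\hat g_a$ solves (5) for all $\alpha$.

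**Function spaces.** Put $r^2=1+\sigma^2$, $\tilde\varphi_i=\varphi_i-\Omega^i_0t$ and $t=-i\tau/\kappa_0$. Regard $(\sigma,\tau)$ as polar coordinates on the first factor of $\mathcal X=\mathbb R^2\times S^{D-2}\times\mathbb R_U$. Then $\hat g_a=J_a^*\bar g_a$, where

$$\bar g_a=\frac{\mathcal N^2}{\kappa_0^2}d\tau^2+\gamma+dU^2,\qquad J_a=1+\frac i{\kappa_0}(\omega^j-\Omega_0^j)\,\partial_{\tilde\varphi_j}\otimes d\tau .$$

Here $\bar g_a$ is a smooth Riemannian metric on $\mathcal X$. The bundle automorphism $J_a$ is smooth because $\omega^j-\Omega^j_0=O(\sigma^2)$.

We seek $\hat g=J_a^*(\bar g_a+w)$. The tensor $w$ is required to be invariant under

- translations of $\tau$, $\tilde\varphi_i$ and $U$,
- the simultaneous reflection of these coordinates,
- the antipodal map of $S^{D-2}$,
- complex conjugation combined with $\tau\to-\tau$.

The last condition makes the Lorentzian metric real. Equation (5) respects all four. We take $w$ in the weighted Hölder space $C^{3,1/2}_{-\delta}$, in which $j$-th derivatives are $O(r^{-\delta-j})$, with $\delta=n-\frac14$. Note that $\max(1,n/2)<\delta<n$.

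Let $W^\mu=\hat g^{\rho\varsigma}\big(\Gamma^\mu_{\rho\varsigma}(\hat g)-\Gamma^\mu_{\rho\varsigma}(\hat g_a)\big)$, and let $\mathcal T'$ be the trace reverse of $\mathcal T$. We solve

$$\mathrm{Ric}(\hat g)-\tfrac12\mathcal L_W\hat g-\lambda\mathcal T'=0,\tag{6}$$

transporting all tensors by $J_a$.

At large $r$ the components of $w$ are Lorentzian components in the coframe of (2). They can therefore be differentiated in non-rotating coordinates, where $\omega^j=O(r^{-n-2})$. Also $\mathcal T(\hat g_a)=O(r^{-n-2})$. Hence the left side of (6) is an analytic map of $(w,\lambda)$, near $w=0$, into $C^{1,1/2}_{-\delta-2}$.

Its derivative in $w$ at $(0,0)$ is half the Lichnerowicz operator $\mathcal P_a$ of $\hat g_a$, which is independent of $\alpha$. We also need the operator $\mathcal Q_a=-\hat\Box:C^{2,1/2}_{-\delta}\to C^{0,1/2}_{-\delta-2}$ on vector fields with the same symmetries.

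**Fredholm property.** The inverses of $\hat g_a$ and $\bar g_a$ differ by symmetrized products of smooth vector fields with the $\partial_{\tilde\varphi_j}$, because $(\omega^j-\Omega_0^j)/\mathcal N^2$ is smooth. On invariant tensors, a covariant derivative along $\partial_{\tilde\varphi_j}$ acts algebraically. Hence $\mathcal P_a$ and $\mathcal Q_a$ differ from the rough Laplacian $-\bar\nabla^2$ only by terms of first and zeroth order, even in the ergoregion. The coefficients of these terms are $o(r^{-1})$ and $o(r^{-2})$ respectively, so the difference is compact.

The rough Laplacian is an isomorphism for $0<\delta<n$, by the maximum principle with barrier $r^{-\delta}$ at infinity (cf. [13]). Thus $\mathcal P_a$ and $\mathcal Q_a$ are Fredholm of index zero. They depend analytically on $a\in\mathcal U$.

**Invertibility.** At $a=0$ the operator $\mathcal Q_0$ is the rough Laplacian, so it is invertible. Suppose $\mathcal P_0w=0$. The components of $w$ with a $U$ index are annihilated by the rough Laplacian, and so are the trace and divergence of the remainder. They all decay, hence vanish. So $w$ is a transverse traceless stationary perturbation of the Schwarzschild-Tangherlini metric, and so is each of its spherical harmonic components.

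We now use Kodama's theorem [14, Theorem 1]. It states that a stationary perturbation of this metric which is regular at the horizon and falls off at infinity is, up to gauge, a change of mass or an addition of rotation. These would change $\kappa_0$ or $\Omega_0^i$, which a decaying tensor smooth on $\mathcal X$ cannot do. The antipodal symmetry excludes the scalar dipole.

Each remaining harmonic component is therefore $\mathcal L_\zeta\hat g_0$. The vector $\zeta$ is read off from the components of $w$ with angular indices and their first derivatives [14, §2]. It is bounded at the horizon and is $O(r^{1-\delta})$, so it decays. Transversality and tracelessness give $\bar\nabla^2\zeta=0$, whence $\zeta=0$. Thus $\mathcal P_0$ is invertible.

Let $\mathcal Z$ be the set where $\mathcal P_a$ or $\mathcal Q_a$ is not invertible. By the analytic Fredholm theorem it is locally the zero set of an analytic function. Since $\mathcal U$ is connected and $0\notin\mathcal Z$, it is closed and has measure zero.

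**The solution.** Fix $a\notin\mathcal Z$ and $\alpha$. The implicit function theorem gives a solution $w(\lambda)$ of (6) for small $\lambda$, analytic in $\lambda$, with $w(0)=0$. The system remains elliptic for small $\lambda$, so $w$ is smooth.

The Bianchi identity and $\nabla^\mu\mathcal T_{\mu\nu}=0$ give $\hat\Box W+\mathrm{Ric}(W)=0$. This operator is a small perturbation of $-\mathcal Q_a$, so $W=0$ and (5) holds.

Smooth $\tau$-invariant tensors on $\mathbb R^2$ are built from $\sigma d\sigma$, $\sigma^2d\tau$ and $d\sigma^2+\sigma^2d\tau^2$, with coefficients smooth in $\sigma^2$. Under $\tau=i\kappa_0t$ these become smooth in the Kruskal coordinates $\sigma e^{\pm\kappa_0t}$. Hence $\hat g$ is a real Lorentzian metric, smooth up to a bifurcate Killing horizon generated by $\chi=\partial_t+\Omega_0^i\partial_{\varphi_i}$.

The field $K$ remains spacelike and is transverse to $U=0$. The reduction along $K$ is therefore a smooth solution of (1), asymptotically flat since $\delta>n/2$. In the boosted time $t'$,

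$$\frac{\chi}{\cosh\alpha}=\partial_{t'}+\frac{\Omega_0^i}{\cosh\alpha}\partial_{\varphi_i}-\tanh\alpha\,K .$$

Since $\chi$ is orthogonal to $K$ on the horizon, this gives (3). Theorem 1 is proved. ∎

The charge and angular momenta are horizon integrals, hence continuous in $h$. They can therefore be kept as close as desired to those of the KK black hole.

## 4 Slowly rotating black holes

Now let $h\ge0$ be arbitrary. A *rotating family* is a family of solutions of the form (2), smooth in a parameter $\epsilon$, with three properties.

1. At $\epsilon=0$ it is the static solution (4) with $u>0$. Reversing $\epsilon$ reverses the rotation: $\omega^i,\psi_i$ are odd in $\epsilon$, and $\mathcal N,\gamma,V,\Phi$ are even.
2. The horizon is regular. That is, $\omega^i\partial_{\varphi_i}$, $\psi_id\varphi_i$ and the angular part of $\gamma$ are smooth up to $r=1$, where $\omega^i$ takes constant values $\Omega^i(\epsilon)$. At least one $d\Omega^i/d\epsilon$ is nonzero at $\epsilon=0$.
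3. It is asymptotically flat. In Cartesian components the terms of order $\epsilon$ are $O(r^{-\delta})$, with first derivatives $O(r^{-\delta-1})$, for some $\delta>n/2$. The terms of order $\epsilon^2$ tend to zero.

The KK black holes with $a=\epsilon b$ and $\alpha\ne0$ are an example.

**First order.** The order-$\epsilon$ equations follow from the quadratic Lagrangian

$$\sqrt\gamma\left[\frac{G_{ij}\nabla\omega^i\!\cdot\!\nabla\omega^j}{2\mathcal N}+\frac{e^{-2h\Phi}}{\mathcal N}\,\omega^i\nabla V\!\cdot\!\nabla\psi_i-\frac{\mathcal N}{2}e^{-2h\Phi}G^{ij}\nabla\psi_i\!\cdot\!\nabla\psi_j\right]\tag{7}$$

on the static background. For $\omega^i=\epsilon b_i\,\omega(r)$ and $\psi_i=\epsilon b_i\mu_i^2\,\psi(r)$ they become

$$(r^{n+3}H^p\omega')'=-q\psi',\qquad (r^{n-1}H^{2-p}f\psi')'-2nr^{n-3}H^{2-p}\psi=-q\omega',$$

with $q=n\sqrt{puc}$. Substitution verifies the solution

$$\psi=-\frac{\sqrt{puc}}z,\qquad \omega'=-\frac{n\Lambda}{r^{n+3}H^p},\qquad \Lambda=1+\nu c+pu-\frac{puc}z,\qquad\omega(\infty)=0,\tag{8}$$

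which is the known first-order solution [3,4]. Since $\Lambda>0$ for $z\ge c$, we have $\omega(1)>0$.

Every rotating family has this form at first order. To see this, choose $b\ne0$ to match the $d\Omega^i/d\epsilon$, and subtract. The difference has $\omega^i=0$ on the horizon. Multiply its two equations by $\omega^i$ and $-\psi_i$, add, and integrate. The mixed terms cancel, and the boundary terms vanish by properties 2 and 3. What remains is the sum of the two positive gradient terms in (7), so the difference is zero.

**Second order.** Write the angular part of $\gamma$ as $\mathcal R^2(d\Omega^2+\epsilon^2k+\dots)$. On the unit sphere, with indices $I,J,L$, let $\simeq$ denote equality modulo tensors $\nabla_{(I}\zeta_{J)}$ and multiples of the metric. Then $k$ is $\simeq$ a sum of transverse traceless harmonics $T^{(l)}$, $l\ge2$, with radial coefficients $y_l$.

We take the transverse traceless part of the angular components of

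$$R_{\mu\nu}=\tfrac12\partial_\mu\Phi\,\partial_\nu\Phi+\tfrac12e^{-2h\Phi}\Big(F_{\mu\rho}F_\nu{}^\rho-\frac{g_{\mu\nu}F^2}{2(n+1)}\Big).$$

By the standard decoupling of tensor modes [15], the terms linear in second-order fields give $-\frac12\big(\mathcal R^2\Box-l(l+n)\big)y_l\,T^{(l)}$.

There are two quadratic contributions. Let $\xi=\sum b_i\mu_i^2d\varphi_i$, a Killing form on the sphere.

- The slices $t=\text{const}$ have extrinsic curvature $\mathcal K_{rI}=\pm\epsilon\mathcal R^2\omega'\xi_I/(2\mathcal N_0)$. This adds $-2\gamma^{rr}\mathcal K_{rI}\mathcal K_{rJ}$ to $R_{IJ}$.
- The Maxwell field gives $F_{I\rho}F_J{}^\rho=\epsilon^2\big(\gamma^{rr}\psi'^2\xi_I\xi_J+4\psi^2\mathcal R^{-2}\nabla_I\xi_L\nabla_J\xi^L\big)$.

The Killing identity on the sphere gives

$$\tfrac12\nabla_I\nabla_J|\xi|^2=\nabla_I\xi_L\nabla_J\xi^L+\xi_I\xi_J-|\xi|^2\Omega_{IJ},$$

so $\nabla_I\xi_L\nabla_J\xi^L\simeq-\xi_I\xi_J$. The whole source is thus $\simeq$ a radial multiple of $\xi_I\xi_J$.

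Write $\xi=M\mathbf n$, with $\mathbf n$ the unit vector in $\mathbb R^{D-1}$ and $M$ antisymmetric. Let $\mathcal W$ be the Weyl part of $M\otimes M$. The four-form part of $M\otimes M$ drops out of $\xi\otimes\xi$, and the Ricci parts contribute terms $\simeq0$. Hence

$$\xi\otimes\xi\simeq T:=\mathcal W(\cdot,\mathbf n,\cdot,\mathbf n),$$

which is a transverse traceless harmonic with $l=2$.

Moreover $T\neq0$. Order the planes so that $b_1\neq0$. The combination of components $1212+3434-1313-2424$ vanishes on the Ricci and four-form parts, but equals $b_1^2+b_2^2$ on $M\otimes M$.

All other harmonics obey

$$\frac d{dx}\Big(x(x-1)\frac{dy_l}{dx}\Big)=\frac ln\Big(\frac ln+1\Big)y_l .$$

They are regular at $x=1$ and decay, so they vanish by the maximum principle. Therefore

$$k\simeq y(x)\,T .\tag{9}$$

With the Legendre operator

$$L=-\frac d{dx}\,x(x-1)\frac d{dx}+\nu(\nu+1),$$

the equation for $y$ is

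$$Ly=\frac1{n^2}\Big[r^4H^p\omega'^2+H^{2-p}\Big(f\psi'^2-\frac{4\psi^2}{r^2}\Big)\Big]=\frac{\Lambda^2+puc\,\big(x(x-1)/z^2-\nu^2\big)}{x^{2+\nu}H^p}.\tag{10}$$

It is the same for all choices of the spins, including a single spin.

Using $x(x-1)=(z-u)(z-c)$, one finds

$$L\frac1{x^{1+\nu}H^p}=\frac1{x^{2+\nu}H^p}\left[(1+\nu)^2+2p(1+\nu)u-\frac{pu\big((3+2\nu)c+pu\big)}z+\frac{p(p+1)u^2c}{z^2}\right].$$

Subtracting $c$ times this from (10) leaves a remainder proportional to $p-1$:

$$y=\frac c{x^{1+\nu}H^p}+(p-1)\,u\,Y,\qquad LY=\mathcal S:=\frac{(1-\nu^2)c+(p-1)u-puc/z}{x^{2+\nu}H^p}.\tag{11}$$

In terms of Legendre functions, the unique regular decaying solution is

$$Y=2Q_\nu(2x-1)\int_1^xP_\nu(2x'-1)\,\mathcal S\,dx'+2P_\nu(2x-1)\int_x^\infty Q_\nu(2x'-1)\,\mathcal S\,dx' .\tag{12}$$

In particular $Y=O(x^{-1-\nu})$ at infinity.

For $p=1$, (11) gives $y=c/(r^2z)$. This agrees with the expansion of the exact metric of [2], with $a=\epsilon b\cosh\alpha$.

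## 5 Absence of a closed form

A function of variables $X$ is *Liouvillian* if it lies in a finite tower of fields of meromorphic germs over $\mathbb C(X)$, where each step adjoins an algebraic element, an integral, or the exponential of an integral. This class contains all elementary functions and all iterated quadratures of them.

We say that a rotating family has *closed form* if there are local coordinates $X^A$ on the orbit space, possibly depending smoothly on $\epsilon$, with the following property. The Taylor coefficients through order $\epsilon^2$ of $g^{-1}(dX^A,dX^B)$, and of the scalar products of $\partial_t$ and $\partial_{\varphi_i}$, are Liouvillian in $X$. We call the family *algebraic* if these coefficients are algebraic.

A formula built from $X$ and $\epsilon$ by the above operations, each regular at $\epsilon=0$, gives closed form in this sense. The definition is unaffected by shifts of $t$ and $\varphi_i$ by functions of $X$, so it also covers coordinates of Kerr type.

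**Theorem 2.** *For $D\ge6$, a rotating family of closed form exists if and only if $h=h_{\rm KK}$. For $D=5$, an algebraic rotating family exists if and only if $h=h_{\rm KK}$.*

The solutions of [2] are algebraic, which proves "if". For the converse we first recover $y$ from the metric, and then show that $Y$ cannot have the required form.

**Recovering $y$.** Suppose the family has closed form. The lapse $\mathcal N^2$ is a rational function of the Killing scalar products. At $\epsilon=0$ we have $G_{ii}=\mathcal R^2\mu_i^2$, and

$$\frac{g^{-1}(d\log\mathcal N^2,\,d\log G_{11})}{g^{-1}(d\log\mathcal N^2,\,d\log\mathcal N^2)}=\frac{d\log\mathcal R^2}{d\log\mathcal N_0^2}.$$

The right side is rational in $x$. It is not constant, since it vanishes at $x=1$ and diverges at infinity. So $x$ is Liouvillian in $X$. Since $\mathcal R^{2n}\mathcal N_0^2=x(x-1)$, so are $\mathcal R$ and the $\mu_i$.

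For $\epsilon\neq0$, define coordinates $\tilde r,\tilde\mu_i$ by

$$\mathcal N^2=\mathcal N_0^2(\tilde r),\qquad G_{ii}=\mathcal R^2(\tilde r)\,\tilde\mu_i^2,\qquad i\le D-2-N .$$

Implicit differentiation shows that their Taylor coefficients in $\epsilon$ are Liouvillian in $X$. By the chain rule, so are the components of the second-order angular metric $\tilde k$ in these coordinates. Property 1 gives $(\tilde r,\tilde\mu)=(r,\mu)+O(\epsilon^2)$. Hence, locally, $\tilde k\simeq k\simeq yT$.

Apply the linearized Cotton tensor of the sphere $S^{n+1}$. This is a differential operator with coefficients algebraic in the $\mu_i$, and it annihilates all tensors $\simeq0$. It maps $T$ to a nonzero multiple of $\nabla_{[L}T_{I]J}$. That tensor is algebraic in the $\mu_i$, and it does not vanish identically, because its divergence is a nonzero multiple of $T$. Dividing by a nonzero component shows that $y$ is Liouvillian in $X$.

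If $p\ne1$, then $Y$ is Liouvillian in $X$ as well. Only derivatives and algebraic operations were used, so for an algebraic family $x$ and $Y$ are algebraic in $X$. Restricting to a generic line in $X$-space, we obtain functions of a single variable $s$, with $x(s)$ non-constant.

**A lemma.** The inverse of $x(s)$ need not be Liouvillian, so the usual theory of linear equations does not apply directly. We use the method of differential forms due to Ax [16]; see [17] for its extension to non-abelian groups.

*Lemma. Let $0<\nu<1$, and let $\mathcal S\neq0$ have a logarithmic derivative that is rational in $x$. Suppose $LY=\mathcal S$, where $x(s)$ is non-constant and both $x(s)$ and $Y(x(s))$ are Liouvillian in $s$. Then $Y/\mathcal S$ is rational in $x$.*

*Proof.* Let $\mathbb C(s)=\mathbb F_0\subset\dots\subset\mathbb F_m=\mathbb F$ be a Liouvillian tower containing the functions under consideration. Give it the derivation $\partial=d/dx$, and let $\mathcal E$ be the space of Kähler differentials of $\mathbb F$ over $\mathbb C$. Let $\mathcal V_j\subset\mathcal E$ be the $\mathbb F$-span of the forms $d\theta-\theta_s\,ds$ with $\theta\in\mathbb F_j$. These forms are annihilated by contraction with $\partial$, and $\mathcal V_0=0$.

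An algebraic step adds nothing to $\mathcal V_{j-1}$. A transcendental step adds one form,

$$\eta_j=d\theta_j-\beta\,ds\quad\text{or}\quad \eta_j=d\theta_j/\theta_j-\beta\,ds,\qquad \beta\in\mathbb F_{j-1}.$$

In both cases

$$d\eta_j=-(d\beta-\beta_s\,ds)\wedge ds\in\mathcal V_{j-1}\wedge\mathcal E .\tag{13}$$

Hence the Lie derivative $\mathcal L$ along $\partial$ preserves each $\mathcal V_j$, and

$$\mathcal L(e\,\eta_j)\equiv(\partial e)\,\eta_j\pmod{\mathcal V_{j-1}},\qquad e\in\mathbb F.\tag{14}$$

*Step 1: no nonzero solution of $Le=0$ is Liouvillian in $s$.* Suppose there is one. A quadrature gives a second. So $\mathbb F$ may be taken to contain a fundamental matrix $Z$, with columns $(e,\,x(x-1)\partial e)$ and $\det Z=1$. It satisfies $\partial Z=BZ$, with $B$ trace-free and rational in $x$.

The operator $L$ is hypergeometric with parameters $(-\nu,\nu+1;1)$. Its monodromy is irreducible because $\nu\notin\mathbb Z$. It contains a nontrivial unipotent element because the exponents at $x=0$ coincide. The differential Galois group is therefore $SL_2$, and the entries of $Z$ generate a field of transcendence degree 3 over $\mathbb C(x)$ [18].

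It follows that the three components $\vartheta_1,\vartheta_2,\vartheta_3$ of $Z^{-1}(dZ-BZ\,dx)$ are linearly independent over $\mathbb F$. They lie in $\mathcal V_m$ and satisfy the Maurer-Cartan equations. In a suitable basis these read $d\vartheta_1=\vartheta_2\wedge\vartheta_3$ and cyclically. In particular $\mathcal L\vartheta_i=0$.

Let $j$ be the least index for which $\mathcal V_j$ meets their span nontrivially. The intersection is a line preserved by $\mathcal L$. Choose a generator $\vartheta=\sum c_i\vartheta_i$ with one coefficient equal to 1. Then $\mathcal L\vartheta=\sum(\partial c_i)\vartheta_i$ lies on this line and has that coefficient zero. So $\mathcal L\vartheta=0$, and all $c_i$ are constant.

By (14), $\vartheta$ is a constant multiple of $\eta_j$ modulo $\mathcal V_{j-1}$. By (13), $d\vartheta\in\mathcal V_{j-1}\wedge\mathcal E$. But $d\vartheta$ is a nonzero combination of the $\vartheta_i\wedge\vartheta_{i'}$, and the $\vartheta_i$ remain independent modulo $\mathcal V_{j-1}$. This is a contradiction.

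*Step 2: $Y/\mathcal S$ is rational.* The function $v=Y/\mathcal S$ satisfies $\tilde Lv=1$, where $\tilde L=\mathcal S^{-1}L\,\mathcal S$ has coefficients in $\mathbb C(x)$. The form $\eta=dv-(\partial v)\,dx\in\mathcal V_m$ then satisfies $\tilde L\eta=0$, with $\mathcal L$ in place of $\partial$.

If $\eta\neq0$, take the least $j$ with $\eta\in\mathcal V_j$, and write $\eta\equiv e\,\eta_j$ with $e\neq0$. Equation (14) gives $L(\mathcal Se)=0$, contrary to Step 1. So $dv$ is proportional to $dx$, and $v$ is algebraic over $\mathbb C(x)$.

For any conjugate $v^*$ of $v$, the function $\mathcal S(v-v^*)$ is a Liouvillian solution of $Le=0$, hence zero. Thus $v$ is rational. ∎

**The case $D\ge6$.** Here $0<\nu<1$. Suppose $p\ne1$. By the lemma,

$$Y=x^{p-1-\nu}z^{-p}\,C(x)$$

with $C$ rational, and by (12), $C$ is bounded at infinity. We compare the most singular terms on the two sides of $LY=\mathcal S$.

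- Away from $x=0$ and $z=0$ the source is regular. A pole of $C$ there, including at $x=1$, would produce a pole of $LY$. So there is none.
- At $z=0$ the source is $O(z^{-p-1})$, while $Lz^{-j}=-j(j+1)uc\,z^{-j-2}+\dots$ for real $j>0$. So $C$ vanishes at $z=0$.
- At $x=0$ the source is $O(x^{p-2-\nu})$, while $Lx^j=j^2x^{j-1}+\dots$. So $C$ can have a pole there only if its order equals $p-1-\nu$. Since $p\le2+\nu$, this requires $h=0$ and a simple pole.

For $h>0$, the function $C$ is thus a constant with a zero. Then $Y=0$, which is impossible because $\mathcal S\ne0$.

For $h=0$ we have $C\propto z/x$, so $Y\propto z^{-1-\nu}$. With $p=2+\nu$,

$$L\,\frac{z^{-1-\nu}}{1+\nu}=z^{-p}\Big[(1+\nu)(u+c)-\frac{puc}z\Big],\qquad \mathcal S=z^{-p}\Big[(1+\nu)\big(u+(1-\nu)c\big)-\frac{puc}z\Big].$$

The last terms fix the normalization, and the remaining terms disagree since $\nu\ne0$. Hence $p=1$.

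**The case $D=5$.** Here $\nu=1$ and $0<p\le3$. Suppose the family is algebraic and $p\ne1$. Then $x$ and $Y(x)$ are algebraic in $s$, so $Y$ is algebraic in $x$. The same holds for

$$I=x(x-1)(2x-1)^2\frac d{dx}\frac Y{2x-1}.$$

Equation (11) gives $dI/dx=-(2x-1)\mathcal S$, with $I(1)=0$. In the variable $\rho=x/z$ this is

$$u^2\,dI=-\rho^{p-3}\big((2u+1)\rho-1\big)\big(pc\rho-p-u\big)\,d\rho .$$

For $p=2$ the function $I$ contains $\log\rho$ with nonzero coefficient, so it is not algebraic.

For $p\ne2$, integrating from the horizon $\rho=1/c$ gives

$$u^2I=c^{2-p}\,\frac{2+(3-p)u}{(p-1)(p-2)}-\rho^{p-2}\times(\text{a quadratic in }\rho).$$

The constant is nonzero because $p\le3$. The second term contributes no $x^0$ term at $x=0$, since $p$ is either non-integer or equal to 3. Hence $I/\big(x(x-1)(2x-1)^2\big)$ has a nonzero residue at $x=0$, and $Y$ contains $\log x$. This is again a contradiction, and Theorem 2 is proved. ∎

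## 6 Conclusions

The Kaluza-Klein coupling is not special for the existence of charged rotating black holes. In every $D\ge5$, the solutions of [2] persist at nearby couplings for every value of the boost. The only spins excluded form a null set that does not depend on the charge.

The Kaluza-Klein coupling is special for solvability. The quadrupolar tensor deformation (11) contains a transcendental part whose coefficient $(p-1)\sinh^2\alpha$ vanishes only for neutral black holes and for $h=h_{\rm KK}$. For $D\ge6$ this part is not Liouvillian in any adapted coordinates. In particular, there is no closed-form analogue of the Kerr-Newman family in these dimensions, even with a single spin or with equal spins.

Several questions remain open. The interval of couplings in Theorem 1 is not explicit and depends on $a$ and $\alpha$; we do not show that it reaches $h=0$. Theorem 2 concerns families through the static solution. It does not exclude isolated closed-form solutions, or formulas involving higher transcendental functions such as those in (12). For $D=5$ it excludes only algebraic families, and a representation by quadratures remains possible there.

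## References

[1] R. C. Myers and M. J. Perry, Annals Phys. 172 (1986) 304.

[2] J. Kunz, D. Maison, F. Navarro-Lérida and J. Viebahn, hep-th/0606005.

[3] J. H. Horne and G. T. Horowitz, Phys. Rev. D 46 (1992) 1340.

[4] A. N. Aliev, hep-th/0604207; A. Sheykhi, M. Allahverdizadeh, Y. Bahrampour and M. Rahnama, arXiv:0805.4464; A. Sheykhi and M. Allahverdizadeh, arXiv:0904.1776.

[5] F. Navarro-Lérida, arXiv:0706.0591; M. Allahverdizadeh, J. Kunz and F. Navarro-Lérida, arXiv:1004.5050 and arXiv:1007.4250.

[6] J. Kunz, F. Navarro-Lérida and J. Viebahn, hep-th/0605075; J. L. Blázquez-Salcedo, J. Kunz and F. Navarro-Lérida, arXiv:1311.0062; B. Kleihaus, J. Kunz and E. Radu, arXiv:1605.05756.

[7] R. Deshpande and O. Lunin, arXiv:2411.01795.

[8] A. Colling and J. Liu, arXiv:2606.26263.

[9] M. B. Fröb, I. Khavkine, T. Málek and V. Pravda, arXiv:2112.13266; M. Ortaggio and A. Srinivasan, arXiv:2309.02900; A. Srinivasan and M. Ortaggio, arXiv:2609.01012.

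[10] G. W. Gibbons and K. Maeda, Nucl. Phys. B 298 (1988) 741.

[11] M. Headrick, S. Kitchen and T. Wiseman, arXiv:0905.1822; A. Adam, S. Kitchen and T. Wiseman, arXiv:1105.6347.

[12] J. D. Brown, E. A. Martinez and J. W. York, Phys. Rev. Lett. 66 (1991) 2281.

[13] R. Bartnik, Comm. Pure Appl. Math. 39 (1986) 661.

[14] H. Kodama, Prog. Theor. Phys. 112 (2004) 249, hep-th/0403239.

[15] H. Kodama and A. Ishibashi, Prog. Theor. Phys. 111 (2004) 29, hep-th/0308128.

[16] J. Ax, Ann. of Math. 93 (1971) 252.

[17] D. Blázquez-Sanz, G. Casale, J. Freitag and J. Nagloo, arXiv:2102.03384.

[18] M. van der Put and M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003, chapters 1 and 5.
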